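\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\digits}[1]{\llbracket #1\rrbracket}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\overline{#1}}
\newcommand{\Res}{\mathrm{Res}}

\title{Cobham's theorem holds for deterministic pushdown automata}
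\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cobham's theorem says that if finite automata accept a set of integers in two
multiplicatively independent bases, then the set is eventually periodic.

We prove that the conclusion still holds when both automata have a stack: a set
whose representations, most significant digit first, form a deterministic
context-free language in two such bases is eventually periodic. It follows that
one can decide whether two deterministic pushdown automata working in
independent bases accept the same set.

We also show that an infinite set whose representations form an unambiguous
context-free language in two independent bases has a positive natural density.

\medskip
\noindent\textbf{Keywords:} integer-base systems; Cobham's theorem; pushdown
automata; periodic sets.
\end{abstract}

\section*{Introduction}

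For an integer base $b>1$, we write $\digits{b}=\{0,\ldots,b-1\}$ for the set of
digits and $\val{u}$ for the value of a word $u\in\digits{b}^*$, read most
significant digit first (MSDF). The representation of an integer $x$ without
leading zeroes is $\rep{x}_b$. A set $X\subseteq\N$ is \emph{$b$-recognisable},
\emph{$b$-deterministic}, \emph{$b$-unambiguous} or \emph{$b$-context-free} if the
language $\rep{X}_b$ is, respectively, regular, deterministic context-free,
unambiguous context-free or context-free. Each of these properties implies the
next one. Two bases $b$ and $c$ are \emph{multiplicatively independent} if
$\log b/\log c$ is irrational.

\subsection*{Our contribution}

We determine the sets of integers that deterministic pushdown automata can
accept in two different bases.

\begin{theorem}\label{t.main}
Let $b,c>1$ be multiplicatively independent. A set $X\subseteq\N$ is both
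$b$-deterministic and $c$-deterministic if and only if it is eventually
periodic.
\end{theorem}

No restriction is placed on the automata. In particular, they may use
$\varepsilon$-transitions. For instance, the integers with more $1$'s than $0$'s
in binary form a $2$-deterministic set which is not $2$-recognisable. By
Theorem~\ref{t.main}, this set is deterministic in no base other than the powers
of~$2$.

The difficulty is that a pushdown automaton has infinitely many configurations,
so that the pigeonhole principle no longer provides two integers on which both
automata behave alike. We use two weaker properties, each of which concerns a
single base. First, infinitely many integers are equivalent to one another.
Second, every integer has two equivalent extensions of the same bounded length.
By the first property, in base~$b$, one stretch of the characteristic sequence
of $X$ is repeated many times. By the second, in base~$c$, every copy of this
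stretch contains small repetitions. We choose the scale so that the repetitions
found in different copies add up to a period of the whole stretch. This period
is then shown to be bounded, and finally to be a period of $X$ from some point
on. The proof is elementary.

\subsection*{Motivations and related results}

For finite automata, Theorem~\ref{t.main} is the following classical statement.

\begin{theorem*}[Cobham, \cite{Cobham}]
A set of integers that is recognisable in two multiplicatively independent bases
is eventually periodic.
\end{theorem*}

It has been carried over to tuples of integers \cite{Semenov}, to substitutions
\cite{Durand}, to real numbers \cite{BoigelotBrusten} and, recently, to orders in
number fields \cite{ChieraSafer}. These extensions change the objects or their
representation, and keep a finite-state description. Others concern regular
sequences \cite{Bell} and Mahler functions \cite{AdamczewskiBell}, where
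finiteness takes the form of a linear system of finite dimension.

The next class of machines has received attention as well. Sequences produced by
pushdown automata reading base-$b$ representations are studied by Caucal and
Le~Gonidec \cite{CaucalLeGonidec}, and by Adamczewski, Cassaigne and Le~Gonidec
\cite{ACLG} in connection with the Hartmanis--Stearns problem. To our knowledge,
no analogue of Cobham's theorem was known for them.

Cobham's theorem is also the reason why one wants to test periodicity: the test
tells whether a set given in one base can be accepted in all the others. Honkala
\cite{Honkala} showed that the test is effective for finite automata. With the
MSDF convention, the best bound is the following.

\begin{theorem*}[Boigelot, Mainz, Marsault, Rigo, \cite{BMMR}]
Whether the set accepted by an $n$-state deterministic finite automaton over
$\digits{b}$ is eventually periodic can be decided in time $O(bn\log n)$.
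\end{theorem*}

Theorem~\ref{t.main} gives the test the same meaning for deterministic pushdown
automata (Corollary~\ref{c.dec}).

Our proof borrows three ideas. Producing a period on an interval by comparing a
power of $b$ with a power of $c$ is the method of Krebs \cite{Krebs}, whose
argument starts from two integers that are equivalent in both bases at once.
Lemma~\ref{l.infinite} is a textbook criterion for determinism
\cite[Section~4.7]{Shallit}. Lemma~\ref{l.gap} is the context-free version of the
usual first step in proofs of Cobham's theorem \cite{Hansel}.

\subsection*{Generalisation to nondeterministic automata}

We do not know whether Theorem~\ref{t.main} holds for all context-free sets, nor
whether it holds for all deterministic automata reading the least significant
digit first. Section~\ref{s.nondet} contains two partial results, which do not
depend on the direction of reading. The first one (Proposition~\ref{p.syntactic})
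replaces determinism by a condition on the syntactic congruence. The second one
rules out all sparse counterexamples among unambiguous sets.

\begin{theorem}\label{t.unamb}
Let $b,c>1$ be multiplicatively independent. If an infinite set $X\subseteq\N$
is both $b$-unambiguous and $c$-unambiguous, then it has a natural density, and
this density is positive.
\end{theorem}

For instance, the set of binary palindromes is not $3$-unambiguous. The proof of
Theorem~\ref{t.unamb} is independent of that of Theorem~\ref{t.main}. Like
Flajolet's proofs of inherent ambiguity \cite{Flajolet}, it rests on the
arithmetic nature of the constants in the asymptotics of an algebraic series.

\section{Preliminaries}

We use the standard facts on context-free languages found in \cite{Harrison}:
closure properties, normal forms and the pumping lemma. We also use Kronecker's
theorem: if $b$ and $c$ are multiplicatively independent, then every non-empty
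open interval of positive reals contains $b^m/c^n$ for infinitely many pairs
$(m,n)\in\N^2$.

\subsection{Blocks and Nerode-equivalence}

Throughout the paper, $X$ is a subset of $\N$ and $\chi$ is its characteristic
function. An integer $p\ge1$ is a \emph{period of $\chi$ on an interval $I$} if
$\chi(t)=\chi(t+p)$ whenever $t$ and $t+p$ both belong to $I$.

\begin{definition}
For $x\ge1$ and $n\ge0$, the \emph{block} $B_b(x,n)$ is the set of integers $t$
such that $xb^n\le t<(x+1)b^n$. Two integers $x,y\ge1$ are
\emph{Nerode-equivalent in base $b$}, written $x\sim_b y$, if
\[
  \forall n\ge0,\ \forall z\in\{0,\ldots,b^n-1\}\qquad
  \chi(xb^n+z)=\chi(yb^n+z).
\]
\end{definition}

The \emph{residual} of a word $u$ is the set of words $v$ such that
$uv\in\rep{X}_b$. Thus $x\sim_b y$ if and only if $\rep{x}_b$ and $\rep{y}_b$
have the same residual. We shall mostly use the definition in the following
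form:
\begin{equation}\label{eq.shift}
  a\sim_b a+e\quad\Longrightarrow\quad
  \forall n\ge0,\ \forall t\in B_b(a,n)\qquad \chi(t)=\chi(t+eb^n).
\end{equation}

\begin{definition}
The set $X$ has \emph{$K$-collisions in base $b$} if, for every $x\ge1$, there
are integers $a$ and $e$ such that
\[
  xb^K\le a<a+e<(x+1)b^K\qquad\text{and}\qquad a\sim_b a+e.
\]
\end{definition}

Since $a\sim_b a'$ implies $ab\sim_b a'b$, a set with $K$-collisions also has
$(K+1)$-collisions.

\begin{example}\label{e.address}
Let $\rep{X}_2$ consist of the words $10^j1w$, $j\ge0$, such that $w$ has a
$(j+1)$-th digit and this digit is $1$. A deterministic automaton pushes $j$
symbols and then pops one for each digit of $w$. Any two distinct words of the
same length are told apart by a suitable prefix $10^j1$. Hence no single pair of
words yields a collision after every prefix. Nevertheless $X$ has collisions of
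bounded length, as the next section shows.
\end{example}

\subsection{Deterministic pushdown automata}\label{s.dpda}

If $X$ is $b$-deterministic and $\$$ is a new letter, then $\rep{X}_b\$$ is
accepted by empty stack by a deterministic pushdown automaton $\Ac$. We denote
its set of states by $Q$. A \emph{configuration} is a pair $(s,\gamma)$ of a
state and a stack, written with its top on the left. A \emph{mode} is a pair
$(s,Z)$ of a state and a stack symbol. A mode has either one
$\varepsilon$-transition and no other transition, or at most one transition for
each letter. In the latter case it is called \emph{stable}.

We may assume that every $\varepsilon$-transition just pops the top symbol.
Indeed, follow the $\varepsilon$-transitions from the configuration $(s,Z)$. If
they empty the stack, replace them by a single pop. If they lead to a stable
mode, compose them with each transition of that mode. If they go on forever,
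delete the transition of $(s,Z)$.

We let $\Res(s,\gamma)$ be the set of words $v\in\digits{b}^*$ such that $\Ac$,
started in $(s,\gamma)$, can read $v\$$ and empty its stack. By determinism, if a
computation from the initial configuration reads $u\in\digits{b}^*$ and reaches
$(s,\gamma)$, then the residual of $u$ is $\Res(s,\gamma)$. If no computation
reads $u$, or if $\gamma$ is empty, then this residual is empty.

\section{Nerode-equivalence for $b$-deterministic sets}

\begin{notation}
In this section, $X$ is $b$-deterministic and $\Ac$ is as in
Section~\ref{s.dpda}.
\begin{itemize}
\item A mode $(s,Z)$ is \emph{erasable} if some computation that reads only
digits, possibly none, leads from the configuration $(s,Z)$ to an empty stack.
\item The integer $E\ge1$ is such that every erasable mode has such a
computation reading at most $E$ digits.
\item The integer $h$ bounds the length of the words pushed by the transitions.
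\item The family $\Fc$ consists of the empty language and of all the languages
$\Res(s,Z\gamma)$ where $(s,Z)$ is not erasable.
\end{itemize}
\end{notation}

\subsection{An infinite class}

\begin{lemma}\label{l.finite}
The family $\Fc$ is finite.
\end{lemma}
\begin{proof}
Suppose that $(s,Z)$ is not erasable. A computation from $(s,Z\gamma)$ that reads
$v\$$ cannot reach $\gamma$ before it has read $\$$. Hence $\Res(s,Z\gamma)$
depends only on $(s,Z)$ and on the set of states $s'$ such that
$\varepsilon$-transitions lead from $(s',\gamma)$ to an empty stack.
\end{proof}

\begin{lemma}\label{l.infinite}
Some class of $\sim_b$ is infinite.
\end{lemma}
\begin{proof}
Let $x\ge1$. If $\Ac$ can read $\rep{x}_b$, continue its computation by erasing
the top symbol as long as the current mode is erasable. This stops at an empty
stack or at a mode which is not erasable. In all cases, some word having
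$\rep{x}_b$ as a prefix has its residual in $\Fc$. Since $x$ is arbitrary,
infinitely many integers have their residual in the finite family $\Fc$.
\end{proof}

\subsection{Collisions}

Fix a configuration $(s_0,Z_1\cdots Z_m)$. For $1\le j\le m+1$, a computation
starting there \emph{exposes} the pair $(s,j)$ if its stack comes down to height
$m-j+1$, and its state is $s$ the first time this happens. At that time the stack
is $Z_j\cdots Z_m$. The pair $(s,j)$ is \emph{stable} if $j\le m$ and the mode
$(s,Z_j)$ is stable.

Because of $\varepsilon$-transitions, a few digits may suffice to go very deep
into the stack. Still, only few places can be reached in this way.

\begin{lemma}\label{l.exposed}
The computations from $(s_0,Z_1\cdots Z_m)$ that read at most $\ell$ digits, and
no $\$$, expose at most $|Q|(\ell+2)^{|Q|}$ stable pairs in total.
\end{lemma}
\begin{proof}
Let $A_j$ be the set of states $s$ such that one of these computations exposes
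$(s,j)$. For $s\in A_j$, let $\ell-\beta(s,j)$ be the least number of digits read
before exposing $(s,j)$, and put
\[
  \Phi_j=\sum_{s\in A_j}(|Q|+1)^{\beta(s,j)}.
\]
Since $0\le\beta(s,j)\le\ell$, the integers $\Phi_j$ take at most
$(\ell+2)^{|Q|}$ values.

Let $j\le m$. For each $s'\in A_{j+1}$, choose a computation exposing $(s',j+1)$
with the least number of digits. It has exposed some pair $(s,j)$ before, and we
call $s'$ a \emph{child} of $s\in A_j$. If $(s,j)$ is not stable, the next move
pops $Z_j$. Then $s$ has at most one child $s'$, and
$\beta(s',j+1)\le\beta(s,j)$. If $(s,j)$ is stable, the next move reads a digit.
Then each of the at most $|Q|$ children $s'$ of $s$ satisfies
$\beta(s',j+1)\le\beta(s,j)-1$, so their total contribution to $\Phi_{j+1}$ is
less than $(|Q|+1)^{\beta(s,j)}$.

Therefore $\Phi_{j+1}\le\Phi_j$, and the inequality is strict if $(s,j)$ is
stable for some $s\in A_j$. This happens for at most $(\ell+2)^{|Q|}$
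indices~$j$.
\end{proof}

\begin{proposition}\label{p.collisions}
A $b$-deterministic set has $K$-collisions in base $b$, for some $K$.
\end{proposition}
\begin{proof}
For $k\ge1$, put $\ell=k+E(1+hk)$. Since $\ell$ is linear in $k$, we can fix $k$
such that
\begin{equation}\label{eq.count}
  b^k>(\ell+1)\bigl(|\Fc|+|Q|(\ell+2)^{|Q|}\bigr).
\end{equation}
We show that $K=\ell$ is suitable. Let $x\ge1$ and $u=\rep{x}_b$. If the residual
of $u$ is empty, then all extensions of $u$ are equivalent and we are done.
Otherwise, let $(s_0,Z_1\cdots Z_m)$ be a configuration reached by reading $u$.
Let $\mathcal{G}$ be the family made of $\Fc$ and of the languages
$\Res(s,Z_j\cdots Z_m)$, where $(s,j)$ ranges over the stable pairs counted in
Lemma~\ref{l.exposed}.

We claim that every $w\in\digits{b}^k$ is a prefix of a word $\widehat w$ of
length at most $\ell$ such that the residual of $u\widehat w$ is in
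$\mathcal{G}$. If the residual of $uw$ is empty, take $\widehat w=w$. Otherwise,
consider a computation reading $w$ from $(s_0,Z_1\cdots Z_m)$, and let $i\le m$
be the largest index that it exposes. Its final stack is
$\gamma Z_{i+1}\cdots Z_m$ with $1\le|\gamma|\le1+hk$. Erase the symbols of
$\gamma$ one after another, as long as the mode is erasable. This reads at most
$E(1+hk)$ more digits, which we append to $w$ to form $\widehat w$. If we meet a
mode which is not erasable, the residual is in $\Fc$. If not, the index $i+1$
gets exposed, and we follow the $\varepsilon$-transitions from there. Each of
them exposes the next index, so we end either with an empty stack or at a stable
exposed pair. This proves the claim.

By \eqref{eq.count} and Lemma~\ref{l.exposed}, there are two distinct words
$w_1,w_2\in\digits{b}^k$ such that $\widehat w_1$ and $\widehat w_2$ have the same
length, and $u\widehat w_1$ and $u\widehat w_2$ have the same residual. The words
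$\widehat w_1$ and $\widehat w_2$ are distinct. Appending the same number of
zeroes to both brings their length to $\ell$ and gives the required collision.
\end{proof}

\section{Periodic blocks}

\begin{notation}
From now on, $b$ and $c$ are multiplicatively independent bases.
\end{notation}

No automaton appears in this section. We only use the properties of $\sim_b$ and
$\sim_c$ stated in the hypotheses.

\subsection{Blocks with a short period}

\begin{proposition}\label{p.short}
Suppose that $\sim_b$ has an infinite class $Y$ and that $X$ has $K$-collisions
in base $c$. Let $y_0\in Y$ and $\eta>0$. Then, for infinitely many $m$, the
function $\chi$ has a period at most $\eta b^m$ on the block $B_b(y_0,m)$.
\end{proposition}

The blocks $B_b(y,m)$, for $y\in Y$, are copies of one another. Measured in units
of $c^n$, the copy indexed by $y$ starts at $y\lambda$, where $\lambda=b^m/c^n$.
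When $y$ is large, a tiny change of $\lambda$ slides this copy along the base-$c$
grid, and leaves the copies with smaller indices almost in place. We can
therefore position the copies one at a time.

\begin{proof}
Fix an integer $T\ge c^K/\eta$ and put $S=2(T+1)$. Let $1\le e<c^K$ and
$0\le i<S$ be integers. We say that a non-empty open interval
$\Lambda\subseteq(T,T+1)$ \emph{secures} $(e,i)$ if there are $y\in Y$ and
$a\ge1$ such that
\begin{equation}\label{eq.secure}
  a\sim_c a+e\qquad\text{and}\qquad
  \forall\lambda\in\Lambda\quad a<y\lambda+\frac i2<a+\frac12.
\end{equation}
A pair secured by $\Lambda$ is also secured by the non-empty open subintervals
of $\Lambda$.

\medskip
We first show that for every non-empty open interval $\Lambda\subseteq(T,T+1)$
there is an $e$ with the following property: for every $i$, some subinterval of
$\Lambda$ secures $(e,i)$. As $Y$ is infinite, we can choose $y\in Y$ such that
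the interval $y\Lambda$ is longer than $S+2c^K$. Then $y\Lambda$ contains
$[xc^K-S,\,(x+1)c^K]$ for some integer $x\ge1$. Let $a$ and $e$ be given by the
$K$-collision at $x$. For every $0\le i<S$, the interval
$(a-\frac i2,\,a-\frac i2+\frac12)$ is contained in $y\Lambda$. Dividing it by
$y$ gives a subinterval of $\Lambda$ that secures $(e,i)$.

\medskip
Start with $\Lambda=(T,T+1)$ and repeat the following step. Take the integer $e$
associated above with $\Lambda$. If some pair $(e,i)$ is not yet secured, replace
$\Lambda$ by a subinterval that secures it. There are finitely many pairs, so the
process stops. We obtain a non-empty open interval $\Lambda$ and one integer $e$
such that $\Lambda$ secures $(e,i)$ for all $0\le i<S$.

\medskip
By Kronecker's theorem, for infinitely many $m$ there is an $n$ such that
$\lambda=b^m/c^n$ belongs to $\Lambda$. Put $p=ec^n$. Then
$p<c^Kb^m/T\le\eta b^m$. Let $z$ be an integer with $0\le z<z+p<b^m$, and let
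$i=\lfloor 2z/c^n\rfloor$. We have $i<S$ because $z/c^n<\lambda<T+1$. Take $y$ and
$a$ as in \eqref{eq.secure} for the pair $(e,i)$. Then
\[
  a<y\lambda+\frac{z}{c^n}<a+1,
\]
which shows that $yb^m+z$ belongs to $B_c(a,n)$. Using $y_0\sim_b y$, then
\eqref{eq.shift} in base $c$, then $y\sim_b y_0$ again, we get
\[
  \chi(y_0b^m+z)=\chi(yb^m+z)=\chi(yb^m+z+p)=\chi(y_0b^m+z+p).
\]
Hence $p$ is a period of $\chi$ on $B_b(y_0,m)$.
\end{proof}

\subsection{Short periods are bounded}

\begin{proposition}\label{p.bounded}
Suppose that $X$ has $K$-collisions in both bases $b$ and $c$, and put
$R=2\max(b,c)^{K+1}$. There is a constant $D$ with the following property. If $I$
is a finite interval of positive integers and the least period $p$ of $\chi$ on
$I$ satisfies $Rp\le|I|$, then $p\le D$.
\end{proposition}
\begin{proof}
Let $f$ be the function on $\Z$ that has period $p$ and agrees with $\chi$ on
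$I$. A period of $f$ is a period of $\chi$ on $I$. Hence $p$ is the least period
of $f$, and it divides all the others.

Let $i$ be the integer such that $p\le b^i<bp$. Since $|I|\ge2b^{K+i}$, the
interval $I$ contains a block $B_b(x,K+i)$ with $x\ge1$. Let $a$ and $e$ be given
by the $K$-collision at $x$. The blocks $B_b(a,i)$ and $B_b(a+e,i)$ lie in $I$, so
\eqref{eq.shift} gives $f(t)=f(t+eb^i)$ for all $t\in B_b(a,i)$. This block meets
every residue class modulo $p$. Therefore $eb^i$ is a period of $f$, and
\[
  eb^i=gp\qquad\text{for some integers } 1\le e<b^K \text{ and } 1\le g<b^{K+1}.
\]
In the same way, there is a $j\ge0$ such that
\[
  e'c^j=g'p\qquad\text{for some integers } 1\le e'<c^K \text{ and } 1\le g'<c^{K+1}.
\]
Thus $b^i/c^j=ge'/(g'e)$ lies in a finite set that depends only on $b$, $c$ and
$K$. By multiplicative independence, the map $(i,j)\mapsto b^i/c^j$ is injective.
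So $i$ is bounded independently of $I$, and so is $p\le b^i$.
\end{proof}

\section{Characterisation of sets deterministic in two bases}

It remains to pass from a sequence of blocks to the whole of $\N$.

\begin{lemma}\label{l.gap}
Let $W\subseteq\N$ be both $b$-context-free and $c$-context-free, and let
$y\ge1$. If $W$ is disjoint from $B_b(y,m)$ for infinitely many $m$, then $W$ is
finite.
\end{lemma}
\begin{proof}
The integers $m$ such that $W$ meets $B_b(y,m)$ are the lengths of the words $v$
such that $\rep{y}_b\,v\in\rep{W}_b$. These words form a context-free language,
so their lengths form an eventually periodic set. Hence there are $m_0\ge0$ and
$d\ge1$ such that $W$ is disjoint from $B_b(y,m)$ for all $m\in m_0+d\N$.

Suppose that $W$ is infinite. By the pumping lemma, $\rep{W}_c$ contains all the
words $u_1v_1^iu_2v_2^iu_3$, $i\ge0$, for some words with $\ell=|v_1v_2|\ge1$.
Let $t_i\in W$ be their values. These words converge to $u_1v_1^\omega$ if $v_1$
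is not empty, and to $u_1u_2v_2^\omega$ otherwise. Their first digit is not $0$,
so $t_i/c^{\ell i}$ has a positive limit. In other words,
\[
  \log_b t_i=i\,\ell\log_b c+\kappa+o(1)
\]
for a constant $\kappa$. As $\log_b c$ is irrational, this sequence visits every
open arc of the circle $\mathbb{R}/d\Z$ infinitely often. In particular, for
infinitely many $i$, the number $\log_b t_i$ lies between $m+\log_b y$ and
$m+\log_b(y+1)$ for some $m\equiv m_0$ modulo $d$. For large $i$ we have
$m\ge m_0$ and $t_i\in B_b(y,m)$, a contradiction.
\end{proof}

\begin{proposition}\label{p.global}
Suppose that $X$ and $\N\setminus X$ are context-free in both bases and that $X$
has $K$-collisions in both bases. Let $R$ be as in Proposition~\ref{p.bounded}.
Suppose also that, for some $y\ge1$ and infinitely many $m$, the function $\chi$
has a period at most $b^m/R$ on $B_b(y,m)$. Then $X$ is eventually periodic.
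\end{proposition}
\begin{proof}
By Proposition~\ref{p.bounded}, on each of these blocks $X$ agrees with a purely
periodic set of period at most $D$. There are finitely many such sets, so one of
them, say $P$, agrees with $X$ on $B_b(y,m)$ for infinitely many $m$. The set $P$
is recognisable in every base. Hence
\[
  W=(X\setminus P)\cup\bigl((\N\setminus X)\cap P\bigr)
\]
is context-free in both bases. It is disjoint from infinitely many blocks
$B_b(y,m)$, so it is finite by Lemma~\ref{l.gap}. Thus $X$ and $P$ differ by a
finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, forward direction]
Let $X$ be deterministic in both bases. Deterministic context-free languages are
closed under complement and under intersection with regular languages, so $X$ and
$\N\setminus X$ are context-free in both bases. By
Proposition~\ref{p.collisions}, there is a $K$ such that $X$ has $K$-collisions
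in both bases. By Lemma~\ref{l.infinite}, the relation $\sim_b$ has an infinite
class. Proposition~\ref{p.short}, with $\eta=1/R$, provides the last hypothesis
of Proposition~\ref{p.global}. Hence $X$ is eventually periodic.
\end{proof}

\begin{proof}[Proof of backward direction]
An eventually periodic set is recognisable, hence deterministic, in every base.
\end{proof}

\subsection{Algorithmic issues}

It is decidable whether a deterministic pushdown automaton accepts a regular
language, and if it does, an equivalent finite automaton can be computed
\cite{Stearns}. This gives a procedure for testing whether a $b$-deterministic
set $X$ is eventually periodic:
\begin{enumerate}
\item test whether $\rep{X}_b$ is regular, and reject if it is not;
\item compute a deterministic finite automaton accepting $0^*\rep{X}_b$;
\item apply the algorithm of \cite{BMMR} to this automaton.
\end{enumerate}
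When the answer is positive, a period and a preperiod can be found by
enumeration. The next statement follows.

\begin{corollary}\label{c.dec}
Let $b,c>1$ be multiplicatively independent. Given a deterministic pushdown
automaton accepting $\rep{X}_b$, it is decidable whether $X$ is
$c$-deterministic. Given also one accepting $\rep{X'}_c$, it is decidable whether
$X=X'$.
\end{corollary}
\begin{proof}
By Theorem~\ref{t.main}, the first question asks whether $X$ is eventually
periodic. For the second one, $X=X'$ is possible only if both sets are eventually
periodic. In that case we compute periods and preperiods and compare the sets on
a finite initial segment.
\end{proof}

\section{Nondeterministic automata}\label{s.nondet}

\subsection{Languages with a syntactic relation}

A language $L$ \emph{has a relation} if there are two distinct words $u,u'$ of
the same length such that $vuw\in L\iff vu'w\in L$ for all words $v,w$. For
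instance, a language defined by the number of occurrences of each digit has the
relation $01=10$. Example~\ref{e.address} shows that a deterministic language may
have no relation, so the next result does not contain Theorem~\ref{t.main}.

\begin{proposition}\label{p.syntactic}
Suppose that $X$ and $\N\setminus X$ are context-free in both bases $b$ and $c$.
If each of $\rep{X}_b$ and $\rep{X}_c$ has a relation, then $X$ is eventually
periodic.
\end{proposition}
\begin{proof}
Let $(u,u')$ and $(v,v')$ be the relations in bases $b$ and $c$, with
$\val{u}<\val{u'}$ and $\val{v}<\val{v'}$. Appending zeroes, we may assume that
the four words have the same length $K$. Then $X$ has $K$-collisions in both
bases, and it suffices to check the last hypothesis of
Proposition~\ref{p.global}.

Put $T=Rc^K$ and $J=4c^K$. We choose inductively integers $n_1,\ldots,n_J\ge0$
with $n_{j+1}\ge n_j+K$, and non-empty open intervals
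$(T,T+1)\supseteq\Lambda_1\supseteq\cdots\supseteq\Lambda_J$, such that
$e_j=(\val{u'}-\val{u})\,b^{n_j}$ satisfies
\[
  \forall\lambda\in\Lambda_j\qquad
  e_j\lambda\bmod c^K\in\Bigl(\frac{j-1}{4},\frac j4\Bigr).
\]
This is possible by taking each $n_j$ large enough. Let $y$ be an integer whose
base-$b$ representation has, for every $j$, an occurrence of $u$ followed by
exactly $n_j$ digits, and starts before all these occurrences. Then
$y\sim_b y+e_j$ for every $j$.

Let $\lambda=b^m/c^n\in\Lambda_J$ and $p=(\val{v'}-\val{v})\,c^n$, so that
$p\le b^m/R$. Let $0\le z<z+p<b^m$. Every arc of length $1$ modulo $c^K$ contains
one of the numbers $e_j\lambda$. Hence, for some $j$, the integer
$t=(y+e_j)b^m+z$ satisfies $\lfloor t/c^n\rfloor\equiv\val{v}$ modulo $c^K$. As
$t/c^n>c^K$, the relation $(v,v')$ gives $\chi(t)=\chi(t+p)$. Since
$y\sim_b y+e_j$, we get $\chi(yb^m+z)=\chi(yb^m+z+p)$. So $p$ is a period of
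$\chi$ on $B_b(y,m)$, and Kronecker's theorem provides infinitely many such~$m$.
\end{proof}

\subsection{Unambiguous sets}

We need one result on counting and two on transcendence. The last two can be
found in \cite{Waldschmidt}.

\begin{theorem*}[Banderier, Drmota, \cite{BanderierDrmota}]
Let $a_n$ be the number of words of length $n$ in an unambiguous context-free
language. There is an $M\ge1$ such that, on each residue class modulo $M$, either
$a_n$ is eventually zero, or $a_n\sim Cn^\alpha\rho^n$ for some $C,\rho>0$ and
$\alpha\in\Q$ depending on the class.
\end{theorem*}

\begin{theorem*}[Gelfond--Schneider]
If $b,c>1$ are multiplicatively independent integers, then $\log b/\log c$ is
transcendental.
\end{theorem*}

\begin{theorem*}[Six exponentials, special case]
If $\delta$ is real and $2^\delta$, $3^\delta$, $5^\delta$ are algebraic, then
$\delta$ is rational.
\end{theorem*}

\begin{notation}
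In the rest of the paper, $X$ is infinite and unambiguous in both bases $b$
and~$c$. We may assume that $0\notin X$. We let $N(t)$ be the number of elements
of $X$ smaller than~$t$. The language $L=0^*\rep{X}_b$ is unambiguous.
\end{notation}

\begin{lemma}\label{l.regular}
There are $A>0$, $\delta\in[0,1]$ and $\alpha\in\Q$ such that
$N(t)\sim A\,t^\delta(\log t)^\alpha$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $y\ge1$ have $k$ digits in base $b$. Then $N(yb^n)$ counts the words of length
$k+n$ in $L$ whose prefix of length $k$ has a value less than $y$. This condition
is regular, so the theorem of Banderier and Drmota applies to the sequence
$n\mapsto N(yb^n)$.

The sequence $N(b^n)$ is non-decreasing and eventually positive. Hence it has the
same $\rho$ and $\alpha$ on all residue classes. Put $\delta=\log_b\rho$ and
$\psi(t)=t^\delta(\log t)^\alpha$. By monotonicity, $N/\psi$ stays between two
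positive constants for large $t$, and so $\delta\in[0,1]$. Consequently, for every
$y$ there is an $M$ such that $N/\psi$ has a positive limit along each sequence
$(yb^{r+Mn})_n$. Likewise, it has a positive limit $A$ along some sequence
$(c^{M'n})_n$.

Let $A'$ be the limit along $(yb^{r+Mn})_n$ and let $\eta>0$. By Kronecker's
theorem for $b^M$ and $c^{M'}$, the ratio $yb^{r+Mn}/c^{M'n'}$ lies in
$(1,1+\eta)$ for infinitely many pairs $(n,n')$. Since $N$ is non-decreasing, this
gives $A\le(1+\eta)^\delta A'$. The inverse ratio gives
$A'\le(1+\eta)^\delta A$. Hence $A'=A$, and $N(yb^n)\sim A\psi(yb^n)$ for every
$y$.

Finally, fix $k$. Every large $t$ lies between $yb^n$ and $(y+1)b^n$ for some $n$
and some $y$ with $b^k\le y<b^{k+1}$. So all the limit points of $N/\psi$ are
within a factor $(1+b^{-k})^\delta$ of $A$. We conclude by letting $k$ tend to
infinity.
\end{proof}

Fix an integer $j\ge0$ such that $\beta=\alpha+j+1$ is positive. Below, $\Gamma$
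is Euler's Gamma function.

\begin{lemma}\label{l.field}
There is a number field $\K$ that contains $A\,\Gamma(\beta)(\log b)^\alpha y^\delta$
for every integer $y\ge1$.
\end{lemma}
\begin{proof}
Take an unambiguous grammar for $L$ in Greibach normal form, with no useless
variable. For each variable $V$, let $g_V(z)$ be the generating function, by
length, of the language generated by $V$. These functions are algebraic over
$\Q(z)$ by the Chomsky--Sch\"utzenberger theorem \cite{ChomskySchutzenberger}.
The generating function of $L$ is $\sum_nN(b^n)z^n$. Its radius of convergence is
$1/\rho$, where $\rho=b^\delta$. Hence $1/\rho$ is a singularity of an algebraic
function, and $\rho$ is algebraic. As no variable is useless, every $g_V$
converges for $|z|<1/\rho$. When $z$ increases to $1/\rho$, each $g_V$ is given by
a Puiseux series in $1-\rho z$, whose coefficients lie in a number field. Let
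$\K$ be a number field containing the coefficients of these finitely many series.

Let $u$ be a word. The leftmost derivations that produce $u$ followed by
variables split $\{v\mid uv\in L\}$ into finitely many disjoint unambiguous
products of languages of variables. The generating function of this set is thus a
polynomial in the $g_V$ with integer coefficients. Summing over the words $u$ of
the same length as $\rep{y}_b$ and of value less than $y$, we see that the same
holds for $G_y(z)=\sum_nN(yb^n)z^n$. Hence the Puiseux coefficients of $G_y$ at
$1/\rho$ lie in $\K$, and so do those of $H_y=(z\frac{d}{dz})^jG_y$.

By Lemma~\ref{l.regular}, the coefficient of $z^n$ in $H_y$ is equivalent to
$A(\log b)^\alpha y^\delta\,n^{\beta-1}\rho^n$. Since $\beta>0$, comparison with
the binomial series gives
\[
  H_y(z)\sim A\,\Gamma(\beta)(\log b)^\alpha y^\delta\,(1-\rho z)^{-\beta}
  \qquad\text{as $z$ increases to }1/\rho.
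\]
The number in the statement is therefore the leading Puiseux coefficient of
$H_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.unamb}]
Apply Lemma~\ref{l.field} with $y=1$, once in base $b$ and once in base~$c$. Both
$A\,\Gamma(\beta)(\log b)^\alpha$ and $A\,\Gamma(\beta)(\log c)^\alpha$ are
algebraic and non-zero, so $(\log b/\log c)^\alpha$ is algebraic. As $\alpha$ is
rational, the Gelfond--Schneider theorem forces $\alpha=0$.

Lemma~\ref{l.field} also shows that $y^\delta\in\K$ for every $y\ge1$. By the six
exponentials theorem, $\delta$ is rational. If it were not an integer, every prime
number would ramify in $\K$, which is impossible. So $\delta$ is $0$ or $1$. Since
$\alpha=0$ and $N$ is unbounded, $\delta=1$. Hence $N(t)\sim At$ with $A>0$.
\end{proof}

\end{document}
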